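# A Jarník theorem for recurrence in infinite conformal iterated function systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seuret and Wang computed the Hausdorff dimension $s(f)$ of the set of points of a countable conformal iterated function system satisfying $|T^nx-x|<e^{-S_nf(x)}$ infinitely often, assuming that few points have several codings. We remove that assumption. Under bounded distortion and a moment condition, we show that the Hausdorff $g$-measure of the set is zero or infinite according as $\int_0^1 g(r)r^{-s(f)-1}dr$ converges or diverges. The moment condition cannot be dropped. These results follow from a zero–infinity law for a much larger class of rates, which need be neither monotone nor additive.

## 1. Introduction

### Setting

Let $\Lambda$ be a finite or countable alphabet with at least two letters. Let $X\subset\mathbb R^d$ be a compact connected set with the interior cone condition, such as $[0,1]^d$. Let $\{\phi_i:X\to X\}_{i\in\Lambda}$ be a conformal iterated function system [MU]:

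- the $\phi_i$ extend to injective $C^1$ conformal self-maps of a connected open set $V\supset X$;
- the sets $\phi_i(\operatorname{int}X)$ are pairwise disjoint;
- $|\phi_w'(x)|\le K|\phi_w'(y)|$ for all words $w$ and all $x,y\in V$, where $\phi_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}$ and $K\ge e$ is a constant.

Put $r_w=\sup_X|\phi_w'|$. We assume contraction in the form $r_w\le\min\{1,Ke^{-\chi|w|}\}$ with $\chi>0$. This includes the Gauss system.

Let $\Sigma=\Lambda^{\mathbb N}$, with shift $\sigma$, cylinders $[w]$ and coding map $\pi$. Put $J=\pi(\Sigma)$ and $\delta=\dim_HJ$. Let $J^*$ be the set of points with a unique coding. We identify these points with their codings and write $T$ for the shift on $J^*$.

For a Borel function $f:\Sigma\to[0,\infty)$ and any $\psi:\mathbb N\to[0,1]$, put $S_nf=\sum_{j<n}f\circ\sigma^j$ and
$$R(f,\psi)=\{x\in J^*:|T^nx-x|<\psi(n)e^{-S_nf(x)}\text{ for infinitely many }n\}.$$
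Write $R(f)=R(f,1)$, and define
$$q_w=r_w\exp\big(-\inf_{[w]}S_{|w|}f\big),\qquad P(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}q_w^t,\qquad s(f)=\inf\{t\ge0:P(t)\le0\}.$$
Thus $P(t)$ is the pressure of $-t(\log|T'|+f)$.

Let $\operatorname{var}_n$ denote the supremum of the oscillation over cylinders of length $n$. We say that $f$ has *bounded distortion* if $\sup_n\operatorname{var}_n(S_nf)<\infty$. This holds when $\sum_{n\ge1}\operatorname{var}_nf<\infty$.

### Known results

Seuret and Wang [SW] proved that $\dim_HR(f)=s(f)$ for positive $f$ under two hypotheses:

- **(H1)** $\operatorname{var}_1f<\infty$ and $\operatorname{var}_nf\to0$;
- **(H2)** $s(f)>\dim_H(J\setminus J^*)$.

For interval maps the dimension formula has been refined by He [He] (large intersections) and by Liao and Yuan [LY] (intersections with badly approximable sets, also for rates $\psi(n)$).

Hausdorff measure laws for recurrence are known for rates $\psi(n)$. Chang, Wu and Wu [CWW] treated general gauges on finite homogeneous self-similar systems in the line. Baker and Farmer [BF] treated finite conformal systems for the measure $\mathcal H^\delta$. Hussain, Li, Simmons and Wang [HLSW] proved a law for the ambient measure which covers the Gauss map.

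For shrinking targets, Allen and Bárány [AB] proved an $\mathcal H^s$ dichotomy for finite conformal systems and monotone $\psi(n)$. They also showed that the mass transference principle [BV] does not apply when the contraction ratios differ. For shrinking targets with Birkhoff-sum rates on expanding Julia sets, Hill and Velani [HV] showed that the critical measure is $0$ or $\infty$, without deciding which.

See [HHL] for a recent survey. It announces forthcoming work of Chang, Hussain, Li and Simmons on the Hausdorff theory of recurrence, which I have not seen.

### New results

A *gauge* is a continuous non-decreasing function $g$ on $[0,\infty)$ vanishing only at $0$. Call it *admissible* if:

- the limit $s_g=\lim_{r\to0}\log g(r)/\log r$ exists and lies in $(0,\delta)$;
- $r^{-t}g(r)$ is non-increasing for some $t<\delta$. If $\Lambda$ is finite, $t=\delta$ is allowed.

Admissible gauges are doubling. Only the behaviour of $g$ near $0$ matters.

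**Theorem 1.** *Let $f\ge0$, and let $\psi:\mathbb N\to[0,1]$ be arbitrary.*

**(a)** *If $f$ satisfies (H1) and $b=\liminf_n-\frac1n\log\psi(n)$ is finite, then*
$$\dim_HR(f,\psi)=\inf\{t\ge0:P(t)\le tb\}.$$
*In particular, the Seuret–Wang theorem holds without (H2).*

**(b)** *Let $f>0$ have bounded distortion, and let $s=s(f)$. Then $P(s)\le0$. If $P(s)<0$, then $\mathcal H^s(R(f))=0$. If $P(s)=0$ and*
$$\sum_{i\in\Lambda}q_i^s\log(e/q_i)<\infty,\tag{M}$$
*then $0<s<\delta$, and for every admissible gauge $g$,*
$$\mathcal H^g(R(f))=\begin{cases}0&\text{if }\int_0^1g(r)r^{-s-1}dr<\infty,\\ \infty&\text{if }\int_0^1g(r)r^{-s-1}dr=\infty.\end{cases}$$
*In particular, $\mathcal H^{s(f)}(R(f))=\infty$ in this case.*

**(c)** *Let $f\ge0$ have bounded distortion, and let $s\in(0,\delta)$ satisfy (M). Then $\mathcal H^s(R(f,\psi))$ is $0$ or $\infty$ according as $\sum_n\psi(n)^se^{nP(s)}$ converges or diverges.*

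Both $P(s(f))=0$ and (M) are automatic if $P(t)<\infty$ for some $t<s(f)$, and so for all finite systems. With $f=0$, part (c) determines the measure $\mathcal H^s$ of the $\psi$-recurrent set of the Gauss map for every $s\in(\frac12,1)$ and every $\psi$.

Our main theorem does not involve Birkhoff sums. A *cyclic rate* is a function $\Psi$ from finite words to $[0,1]$ for which there are constants $C$ and $C_{ij}$ with
$$\Psi(uv)\le C\,\Psi(vu),\qquad \Psi(iw)\le C_{ij}\Psi(jw)\tag{R}$$
for all words $u,v,w$ and letters $i,j$. Put
$$R[\Psi]=\{x=\pi\omega\in J^*:|T^nx-x|<\Psi(\omega|_n)\text{ for infinitely many }n\}.$$
Cyclic rates are closed under products and minima. With $n=|w|$, examples are:

- $\psi(n)\exp(-\sup_{[w]}S_nf)$, for $f\ge0$ of bounded distortion;
- $\exp\big(-nF(\frac1nS_nf_1(w^\infty),\dots,\frac1nS_nf_k(w^\infty))\big)$, for Lipschitz $F\ge0$ and $f_j$ of bounded distortion;
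- $e^{-D(w)}$, where $D(w)$ is the Hamming distance to an arbitrary nonempty rotation-invariant subset of $\Lambda^n$.

Put $\ell(i)=\log(K/r_i)\ge1$. For a word $w$ and a set $A\subset\Lambda$, put
$$\ell(w)=\sum_j\ell(w_j),\qquad \ell_A(w)=\sum_{j:\,w_j\notin A}\ell(w_j).$$
A family $\mathcal T$ of words is *tight* if for each $\varepsilon>0$ there is a finite $A$ with $\ell_A(w)\le\varepsilon|w|$ for all $w\in\mathcal T$. This does not depend on the choice of $K$. The family of all words over a finite alphabet is tight.

**Theorem 2.** *Let $\Psi$ be a cyclic rate with $\Psi(w)\le e^{-c|w|}$ for some $c>0$, and let $g$ be admissible.*

**(a)** *If $\sum_wg(r_w\Psi(w))<\infty$, then $\mathcal H^g(R[\Psi])=0$.*

**(b)** *If this series diverges over some tight family, then $R[\Psi]\cap U$ has non-$\sigma$-finite $\mathcal H^g$-measure for every open $U$ meeting $J$. The same holds for the intersection of countably many sets $R[\Psi_j]$, each satisfying these hypotheses for the same $g$.*

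For finite systems this is an exact dichotomy. Section 7 shows that none of (M), tightness and exponential decay can be omitted.

The main idea is Lemma 5. A rotation-invariant measure on words, with small enough atoms, satisfies a Frostman bound at all intermediate scales on a definite proportion of its mass. The exponent in this bound exceeds $s_g$. The excess pays for large letters and for overlaps between different return times.

## 2. Preliminaries

Write $v\preceq w$ if $v$ is a prefix of $w$. An *antichain* is a family of pairwise incomparable words. For a measure $\lambda$ on finite words, $\lambda[v]$ is the mass of the words beginning with $v$. Put $X_w=\phi_w(X)$.

After enlarging $K$, we have the following standard estimates:
$$K^{-1}r_ur_v\le r_{uv}\le r_ur_v,\qquad r_{uv}\ge r_ue^{-\ell(v)},\tag{2.1}$$
$$|\phi_wx-\phi_wy|\le Kr_w|x-y|\quad(x,y\in X),\qquad\operatorname{diam}X_w\le Kr_w,\tag{2.2}$$
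$$\sum_{|w|=n}r_w^d\le K,\qquad\sum_{i\in\Lambda}e^{-d\ell(i)}\le1.\tag{2.3}$$
They follow from bounded distortion and, for (2.3), a comparison of volumes. We also have, for every ball $B$ of radius $r$ and every antichain $\mathcal A$,
$$\#\{w\in\mathcal A:r_w\ge r,\ X_w\cap B\ne\emptyset\}\le K.\tag{2.4}$$
Indeed, for such a word choose $y\in X$ with $\phi_wy\in B$. By the cone condition, $\phi_w(\operatorname{int}X\cap B(y,r/r_w))$ has volume $\gtrsim r^d$. These sets are disjoint and lie within distance $O(r)$ of $B$.

Let $P_0$ be the pressure for $f=0$, and let $J_A$ be the limit set of a subalphabet $A$. We use Bowen's formula [MU, Theorem 3.15], applied to an iterate if necessary:
$$\delta=\inf\{t\ge0:P_0(t)\le0\}=\sup_{A\text{ finite}}\dim_HJ_A.$$

**Gibbs measures.** We recall a standard construction. Let $p_w>0$ satisfy $p_{uv}\asymp p_up_v$. Put $Y_n=\sum_{|w|=n}p_w$ and $\mathsf P=\lim\frac1n\log Y_n$. Fekete's lemma gives $Y_n\asymp e^{n\mathsf P}$, uniformly over subalphabets. Hence $\mathsf P$, finite or not, is the supremum of the corresponding quantities for finite subalphabets.

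If $Y_1<\infty$, there is an ergodic invariant probability measure with
$$\mu[w]\asymp p_we^{-|w|\mathsf P}.\tag{2.5}$$
To see this, average $Y_n^{-1}\sum_{|w|=n}p_w\delta_{w^\infty}$ over its $n$ shifts. The resulting invariant measures satisfy (2.5) up to length $n$, so they are tight, and any limit point satisfies (2.5). Ergodicity follows from $\mu([u]\cap\sigma^{-|u|}E)\asymp\mu[u]\mu(E)$.

**Lemma 3.** *Let $\Psi$ be any function from words to $[0,1]$, and let $g$ be a doubling gauge. If $\sum_wg(r_w\Psi(w))<\infty$, then $\mathcal H^g(R[\Psi])=0$.*

*Proof.* Suppose the coding of $x$ begins with $w\in\Lambda^n$ and $|T^nx-x|<\Psi(w)$. With $x_w=\pi(w^\infty)$, (2.2) gives
$$|x-x_w|\le Kr_w|T^nx-x_w|\le Kr_w(\Psi(w)+|x-x_w|).$$
For large $n$ this yields $|x-x_w|\le2Kr_w\Psi(w)$. The resulting balls with $|w|\ge N$ cover $R[\Psi]$ for every large $N$. ∎

This proves Theorem 2(a). The next lemma replaces (H2). It adapts Schief's device of maximising a number of neighbours [Sc].

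**Lemma 4.** *There is a word $u_*$ such that $\pi\omega\in J^*$ whenever $u_*$ occurs infinitely often in $\omega$.*

*Proof.* Call $v$ a *neighbour* of $u$ if $X_u\cap X_v\ne\emptyset$ and $r_{av}\ge r_{au}$ for every word $a$, including the empty word. By (2.2) and (2.4), antichains of neighbours of $u$ have size bounded independently of $u$. Choose a nonempty word $u_*$ and an antichain $v_1,\dots,v_N$ of its neighbours with $N$ as large as possible.

Suppose $u_*$ occurs infinitely often in $\omega$, and $\pi\omega=\pi\omega'$ with $\omega'\neq\omega$. The maps are injective, so we may delete the common prefix and assume $i:=\omega'_1\ne\omega_1$.

Choose a prefix $bu_*$ of $\omega$ with $b$ nonempty and $r_{bu_*}\le r_i/K$. Then $r_{ai}\ge r_ar_i/K\ge r_{abu_*}$ for all $a$, so $i$ is a neighbour of $bu_*$. Hence $i,bv_1,\dots,bv_N$ is an antichain of $N+1$ neighbours of $bu_*$, a contradiction. ∎

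## 3. Rotations of words

Let $\tau(w_1\dots w_n)=w_2\dots w_nw_1$.

We use Finner's inequality [Fi] in the following form. Suppose a finite list of sets $I\subset\mathbb Z/n\mathbb Z$ covers every index exactly $m$ times, and $F_I:\Lambda^I\to[0,\infty)$. Then
$$\sum_{w\in\Lambda^n}\prod_IF_I(w|_I)^{1/m}\le\prod_I\Big(\sum_{\Lambda^I}F_I\Big)^{1/m}.$$
The parsing argument below is in the spirit of Ornstein and Weiss [OW].

**Lemma 5.** *Let $\mathcal T$ be tight and let $\alpha,c>0$. There are $\beta>0$ and $L\in\mathbb N$ such that the following holds for all large $n$. If $\lambda$ is a rotation-invariant probability measure supported on $\mathcal T\cap\Lambda^n$, and $\lambda(w)\le e^{-cn}r_w^\alpha$ for all $w$, then*
$$\lambda\{w:\lambda[w|_j]\le r_{w|_j}^\alpha\text{ for all }L\le j\le n\}\ge\beta.$$

*Proof.* By tightness, $\ell(w)\le M|w|$ on $\mathcal T$ for some $M$. Choose, in order:

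- an integer $m$ with $dM/m\le c/4$;
- a finite nonempty $A$ with $d\ell_A(w)\le c|w|/8$ on $\mathcal T$;
- $\beta\in(0,\frac14)$ with $2\beta d\max_A\ell\le c/8$;
- $L\ge2$ with $2mH(1/L)\le c/4$, where $H(x)=-x\log x-(1-x)\log(1-x)$.

Call $v$ *heavy* if $L\le|v|\le n$ and $\lambda[v]>r_v^\alpha$. The sum of $r_v^\alpha$ over the heavy words of any given length is at most $1$. Call $w\in\mathcal T\cap\Lambda^n$ *exceptional* if there are at most $2\beta n$ indices $0\le p<n$ for which $\tau^pw$ has no heavy prefix.

For exceptional $w$, parse $w^m$ from the left, looking at the rotation that starts at the current position.

- If it has no heavy prefix, declare the current letter *free* and advance by one.
- Otherwise declare its shortest heavy prefix a *block* and advance past it. If that prefix would run beyond the end of $w^m$, instead declare all remaining letters free and stop. There are fewer than $n$ of them.

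The sum of $d\ell$ over the free letters is at most
$$m\big(d\ell_A(w)+2\beta nd\max_A\ell\big)+dMn\le mcn/2.$$
There are at most $mn/L$ blocks. Their positions are determined by their starting points and endpoints. So the number of possible patterns of positions is at most $e^{2mnH(1/L)}\le e^{cn/4}$.

Fix a pattern. Its blocks and free positions each project injectively to $\mathbb Z/n\mathbb Z$, and together they cover every index exactly $m$ times. For a block $I$ reading the word $v$, let $F_I=r_v^\alpha\mathbf 1_{\{v\text{ heavy}\}}$. For a free position $I$ reading the letter $i$, let $F_I=e^{-d\ell(i)}$. Each $F_I$ has sum at most $1$.

If an exceptional word $w$ has this pattern, then by (2.1),
$$r_w^{\alpha m}\le K^{\alpha m}r_{w^m}^\alpha\le K^{\alpha m}e^{mcn/2}\prod_IF_I(w|_I).$$
By Finner's inequality, the sum of $r_w^\alpha$ over these words is at most $K^\alpha e^{cn/2}$. Summing over patterns, the exceptional words have $\lambda$-mass at most $K^\alpha e^{-cn/4}$, which is at most $\frac12$ for large $n$.

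By rotation invariance, the words without a heavy prefix therefore have mass at least $2\beta\cdot\frac12$. ∎

**Lemma 6.** *Let $w\in\Lambda^n$, $A\subset\Lambda$, $\varepsilon>0$ and $0<\varrho<1$.*

**(a)** *For all but at most $\ell_A(w)/\varepsilon$ indices $p\in\mathbb Z/n\mathbb Z$, every prefix $v$ of $(\tau^pw)^\infty$ satisfies $\ell_A(v)\le\varepsilon|v|$.*

**(b)** *For all but at most $(1+2/\chi)\ell_A(w)$ indices $p$, the shortest prefix $v$ of $(\tau^pw)^\infty$ with $r_v\le\varrho$ ends in a letter of $A$.*

*Proof.* Part (a) is the maximal ergodic inequality on $\mathbb Z/n\mathbb Z$.

For (b), extend $w$ periodically to $\mathbb Z$. Let $j(p)$ be the least $j>p$ with $r_{w_{p+1}\dots w_j}\le\varrho$. Suppose $p<p'$ and $j(p)=j(p')=j$. With $y=w_{p'+1}\dots w_{j-1}$,
$$r_ye^{-\ell(w_j)}\le\varrho<r_{w_{p+1}\dots w_{j-1}}\le Ke^{-\chi(p'-p)}r_y.$$
Thus $p'-p\le2\ell(w_j)/\chi$, and at most $(1+2/\chi)\ell(w_j)$ integers $p$ satisfy $j(p)=j$. Since $j(p+n)=j(p)+n$, it remains to sum over the indices $1\le j\le n$ with $w_j\notin A$. ∎

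## 4. One step of the construction

Let $\Psi$ and $g$ satisfy the hypotheses of Theorem 2(b), with tight family $\mathcal T$. In this section and the next, $s=s_g$. As in [BV, AB], each step of the construction uses many return times at once.

**Proposition 7.** *There are $\gamma>s$ and $C_1$ with the following property. For every word $u$, every $N$ and every $\eta>0$, there is a probability measure $\nu$ on a finite antichain $\mathcal Z$ of nonempty words such that, for each $z\in\mathcal Z$:*

1. *for some $n\ge N$, all $\omega\in[uz]$ satisfy $|\pi\sigma^n\omega-\pi\omega|<\Psi(\omega|_n)$;*
2. $\nu(z)\le\eta\,g(r_{uz})$;
3. $\nu[z|_j]\le\max\{C_1r_{z|_{j+1}}^\gamma,\ \nu(z)\}$ *for $0\le j<|z|$.*

*Proof.* Constants $C$ are independent of $u,N,\eta$. Constants with subscript $u$ may depend on $u$, but not on $N$, $\eta$ or the parameters $N_1,Z$ chosen below.

**Step 1: normalisation.** We may assume that $\mathcal T$ is closed under rotation. Put $\mathcal T_n=\mathcal T\cap\Lambda^n$ and
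$$\rho_w=\min_p r_{\tau^pw}\Psi(\tau^pw),\qquad a_w=g(\rho_w),\qquad Z_n=\sum_{w\in\mathcal T_n}a_w.$$
By (R) and (2.1), $\rho_w\asymp r_w\Psi(w)$, so $\sum_nZ_n=\infty$.

Tightness and (2.3) show that $\#\mathcal T_n$ is finite and grows at most exponentially. Also $g(r)\le r^{s/2}$ for small $r$. So for large $M$, the words with $\rho_w<e^{-M|w|}$ contribute a convergent series. Discard them, and then discard all lengths with $Z_n<n^{-2}$. The series still diverges, and
$$e^{-Mn}\le\rho_w\le e^{-cn}r_w\qquad(w\in\mathcal T_n).$$

For each remaining length, $\lambda_n(w)=a_w/Z_n$ is a rotation-invariant probability measure. For a sufficiently small $\zeta>0$ and all large $n$,
$$\lambda_n(w)\le n^2(e^{-cn}r_w)^{s-\zeta}\le n^2e^{-(c(s-\zeta)-2\zeta M)n}r_w^{s+\zeta}\le e^{-csn/2}r_w^{s+\zeta}.$$
Apply Lemma 5 with $\alpha=s+\zeta$ to obtain $\beta$ and $L$. Then fix the following, all independent of $u$:

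- $\theta\in(0,1)$ with $\theta^4\alpha>s$, together with $\gamma=s/\theta$, $\varepsilon=(1-\theta)\chi/3$ and $B=1+M/\chi$;
- a finite nonempty $A$ with $\ell_A(w)\le\varepsilon\beta|w|/8$ on $\mathcal T$;
- $\xi\in(0,\frac12)$ with $\xi\max_A\ell\le\varepsilon$;
- an integer $Q$ with $Q\alpha\ge d+1$.

By (2.3) and contraction, we may enlarge $L$ so that $\sum_{|v|\ge L}r_v^{d+1}\le\beta/8$.

**Step 2: good words.** Fix $u$ and put $k=|u|$. Choose a finite nonempty $A'$ containing the letters of $u$ such that
$$(k+1+2/\chi)\,\ell_{A'}(w)\le\beta|w|/8\qquad(w\in\mathcal T).$$
If $w=yy'\in\mathcal T_n$ with $y'\in(A')^k$, put $\tilde w=yu$. There is $D_u\ge1$ such that, for all these words,
$$r_{uy}\Psi(uy)\ge\rho_w/D_u,\qquad D_u^{-1}\le\frac{r_{\tilde w^\infty|_j}}{r_{w^\infty|_j}}\le D_u\quad(j\le Bn).\tag{4.1}$$
This follows from (R) and (2.1). Each comparison involves at most one rotation and at most $k(B+1)$ replacements of a letter of $A'$ by a letter of $A'$.

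Put $\kappa=1/(2K^2D_u^2)$. For $w\in\mathcal T_n$, let $x(w)$ be the shortest prefix of $w^\infty$ with $r_{x(w)}\le\kappa\rho_w$. Since $\rho_w\ge e^{-Mn}$, we have $|x(w)|\le Bn$ for large $n$. Call $w$ *good* if:

- **(G1)** $\lambda_n[w|_j]\le r_{w|_j}^\alpha$ for $L\le j\le n$;
- **(G2)** $w$ has no prefix $v^Q$ with $|v|\ge L$;
- **(G3)** $\ell_A(v)\le\varepsilon|v|$ for every prefix $v$ of $w^\infty$;
- **(G4)** the last $k$ letters of $w$, and the last letter of $x(w)$, lie in $A'$.

For large $n$, (G1) holds on a set of $\lambda_n$-mass at least $\beta$. The words satisfying (G1) but not (G2) have mass at most $\sum_{|v|\ge L}r_v^{Q\alpha}\le\beta/8$. At most $k\ell_{A'}(w)$ rotations of $w$ have a letter outside $A'$ among their last $k$. Together with Lemma 6 and the rotation invariance of $\lambda_n$ and $\rho_w$, this shows that each of (G3) and (G4) fails on mass at most $\beta/8$. So the good words have mass at least $\beta/2$.

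Take a large $N_1\ge N$, and a finite set of lengths $n\ge N_1$ for which $Z=\sum Z_n$ is large. Both may depend on $u$ and $\eta$. Let $\mathcal G$ be the finite set of good words of these lengths, and let $\mathbb P$ be the probability measure on $\mathcal G$ proportional to $a_w$. Then
$$\mathbb P(w)\le\frac{2a_w}{\beta Z},\qquad\mathbb P[v]\le Cr_v^\alpha\quad\text{for every word }v.\tag{4.2}$$
For $|v|\ge L$, the second bound follows by summing (G1) over lengths. For shorter prefixes of good words, (G3) bounds $r_v$ from below.

**Step 3: returns.** For $w\in\mathcal G$ of length $n$, let $z_w$ be the prefix of $\tilde w^\infty$ of length $|x(w)|$. By (4.1) and (G4),
$$c_u\rho_w\le r_{z_w}\le\frac{\rho_w}{2K^2D_u}\tag{4.3}$$
for some $c_u>0$. Since $\rho_w\le r_y$, the word $z_w$ is longer than $y$.

Thus $uz_w$ is a prefix of $(uy)^\infty$ of the form $uyv$, where $v$ is also a prefix of $(uy)^\infty$. If $\omega\in[uz_w]$, then both $\omega$ and $\sigma^n\omega$ lie in $[v]$. Therefore
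$$|\pi\sigma^n\omega-\pi\omega|\le Kr_v\le K^2r_{z_w}/r_{uy}<\Psi(uy)=\Psi(\omega|_n).$$
So every $z_w$ has property 1.

**Step 4: overlaps.** Let $v$ be a prefix of $\tilde w^\infty$, with $w\in\mathcal G$ of length $n$. It meets at most $|v|/(n-k)$ of the inserted copies of $u$. Hence (G3) gives $\ell_A(v)\le2\varepsilon|v|$ if $N_1$ is large.

If $v=v'v''$ with $|v''|\le\xi|v|+1$, then $\ell(v'')\le3\varepsilon|v|+\max_A\ell$. Since $e^{3\varepsilon|v|}\le(K/r_v)^{1-\theta}$, (2.1) gives
$$r_{v'}\le Cr_v^\theta.\tag{4.4}$$

We claim that for every word $v$ and every nonempty $\mathcal F\subset\{w\in\mathcal G:v\preceq z_w\}$,
$$\mathbb P(\mathcal F)\le Cr_v^{\theta\alpha}+\frac{C_u}{Z}\max_{w\in\mathcal F}a_w.\tag{4.5}$$

The words of $\mathcal F$ with $|w|-k\ge(1-\xi)|v|$ all begin with $v|_{\lfloor(1-\xi)|v|\rfloor}$. By (4.2) and (4.4), they contribute at most $Cr_v^{\theta\alpha}$.

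Call the other words of $\mathcal F$ *short*. By (4.2), it suffices to bound their number by a constant depending on $u$. If a short word has length $n$, then $|v|>n-k\ge N_1-k$ and $|v|\le Bn$. For large $N_1$ it follows that
$$|v|-n\ge\xi'|v|,\qquad n-k\ge\xi'|v|,\qquad\text{where }\xi'=\min\{\xi/2,1/(2B)\}.$$
The first $n-k$ letters of the word agree with $v$. So there are at most $(\#A')^k$ short words of each length.

Suppose short words of lengths $n'<n$ both occur. Then $v$ has periods $n$ and $n'$, so
$$v_j=v_{j+n}=v_{j+n-n'}\qquad(1\le j\le|v|-n).$$
Hence the first $\lfloor\xi'|v|\rfloor$ letters of these short words have period $n-n'$. By (G2), we cannot have $L\le n-n'\le\xi'|v|/Q$.

Every interval of length $\xi'|v|/Q$ therefore contains at most $L$ lengths of short words. All these lengths lie in $[0,|v|]$, so there are at most $L(1+Q/\xi')$ of them. This proves (4.5).

**Step 5: the antichain.** Let $\hat z_w$ be the shortest prefix of $z_w$ with $r_{\hat z_w}\le\rho_w^{\theta^3}$. It exists by (4.3). Let $\mathcal E$ be the set of minimal elements of $\{\hat z_w:w\in\mathcal G\}$ under $\preceq$. The sets
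$$\mathcal F_e=\{w\in\mathcal G:e\preceq\hat z_w\},\qquad e\in\mathcal E,$$
partition $\mathcal G$. Choose $w(e)\in\mathcal F_e$ with the largest $\rho_w$, and put
$$\mathcal Z=\{z_{w(e)}:e\in\mathcal E\},\qquad\nu(z_{w(e)})=\mathbb P(\mathcal F_e).$$
Since $\mathcal E$ is an antichain, so is $\mathcal Z$.

Let $w=w(e)$ and $z=z_w$. We have $e=\hat z_{w'}$ for some $w'\in\mathcal F_e$, so $r_e\le\rho_{w'}^{\theta^3}\le\rho_w^{\theta^3}$. By (4.5),
$$\nu(z)\le C\rho_w^{\theta^4\alpha}+C_uZ^{-1}g(\rho_w).$$
By (4.3) and doubling, $g(\rho_w)\le C_u'g(r_{uz})$. Since $\theta^4\alpha>s$ and $\rho_w\le e^{-cN_1}$, property 2 holds once $N_1$ and $Z$ are large.

Finally let $v=z|_j$. If $e\preceq v$, then $\nu[v]=\nu(z)$. Otherwise $v$ is a proper prefix of $e$. Since $\mathcal E$ is an antichain, $v$ is then a proper prefix of every $e'\in\mathcal E$ with $v\preceq z_{w(e')}$.

For every word $w'$ in one of these sets $\mathcal F_{e'}$, the definition of $\hat z_{w'}$ gives $\rho_{w'}^{\theta^3}<r_v$. Hence, for large $N_1$,
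$$a_{w'}\le\rho_{w'}^{\theta s}\le r_v^{s/\theta^2}.$$
Apply (4.5) to the union of these sets, with $Z\ge C_u$, and then apply (4.4). This gives
$$\nu[v]\le Cr_v^{\theta\alpha}+r_v^{s/\theta^2}\le(C+1)r_v^{s/\theta^2}\le C_1r_{z|_{j+1}}^{s/\theta},$$
with $C_1$ independent of $u,N,\eta$. This is property 3. ∎

## 5. Proof of Theorem 2(b)

By Bowen's formula, we may increase the exponent $t$ in the definition of admissibility so that $t=\dim_HJ_{A_0}>s$ for some finite $A_0$. By (2.5), there is a probability measure $\mu_0$ on $A_0^{\mathbb N}$ with $\mu_0[b]\asymp r_b^t$.

Choose $u_0$ with $X_{u_0}\subset U$. Assign one of the given rates to each stage $m\ge0$, so that each rate is used infinitely often. Put $\eta_0=1/g(r_{u_0})$, and $\eta_m=1/m$ for $m\ge1$.

We construct finite antichains $\mathcal U_m$ and consistent masses satisfying
$$\mu[u]\le\eta_mg(r_u)\qquad(u\in\mathcal U_m).\tag{5.1}$$
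Start with $\mathcal U_0=\{u_0\}$ and $\mu[u_0]=1$. At stage $m$, take $\gamma$ and $C_1$ from Proposition 7 for the assigned rate. Decreasing $\gamma$, we may assume $s<\gamma<t$.

*First extension.* Replace each $u\in\mathcal U_m$ by the words $u'=uu_*b$, $b\in A_0^h$, with masses $\mu[u']=\mu[u]\mu_0[b]$. If $u\preceq v$ and $vi\preceq u'$ for a letter $i$, then
$$\mu[v]\le C_0\,\mu[u](r_{vi}/r_u)^t\le C_0\eta_m\,g(r_{vi}).\tag{5.2}$$
Here $C_0$ depends only on $u_*$, $A_0$ and the system. The second inequality uses (5.1) and the monotonicity of $r^{-t}g(r)$.

Since $s<\gamma<t$, we can choose $h$ so large that every $u'$ satisfies
$$\mu[u']\le r_{u'}^\gamma,\qquad C_1K^\gamma r^\gamma\le\eta_{m+1}g(r)\quad(0<r\le r_{u'}).$$

*Second extension.* Apply Proposition 7 to each $u'$, with $N=m+1$ and $\eta=\eta_{m+1}$. Let $\mathcal U_{m+1}$ consist of the resulting words $u'z$, with masses $\mu[u']\nu(z)$. Property 2 gives (5.1) for $m+1$. If $u'\preceq v$ and $vi\preceq u'z$, then properties 2 and 3 give
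$$\mu[v]\le\max\{C_1K^\gamma r_{vi}^\gamma,\ \eta_{m+1}g(r_{u'z})\}\le\eta_{m+1}g(r_{vi}).\tag{5.3}$$

The masses define a probability measure $\mu$ on the compact set $\mathcal C=\bigcap_m\bigcup_{u\in\mathcal U_m}[u]$. By Lemma 4 and property 1, $\pi\mathcal C$ lies in $J^*\cap U$ and in each of the given recurrence sets.

Fix $\eta>0$. By (5.2) and (5.3), there is $j_0$ such that
$$\mu[\omega|_j]\le\eta\,g(r_{\omega|_{j+1}})\qquad(\omega\in\mathcal C,\ j\ge j_0).$$
Let $B$ be a ball of radius $r<\min_{\omega\in\mathcal C}r_{\omega|_{j_0}}$. For each $\omega\in\mathcal C\cap\pi^{-1}B$, take the longest prefix $v$ with $r_v\ge r$. Then $\mu[v]\le\eta g(r)$. The minimal words among these prefixes form an antichain, and their cylinders cover $\mathcal C\cap\pi^{-1}B$. By (2.4),
$$\pi_*\mu(B)\le K\eta\,g(r).$$
As $\eta$ is arbitrary, every set of finite $\mathcal H^g$-measure is $\pi_*\mu$-null. Since $\pi_*\mu(\pi\mathcal C)=1$, the set $\pi\mathcal C$ has non-$\sigma$-finite $\mathcal H^g$-measure. ∎

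For the dimension, exponential decay is not needed.

**Corollary 8.** *Let $\Psi$ be any cyclic rate and let $t>0$. If $\sum(r_w\Psi(w))^t$ diverges over a tight family, then $\dim_HR[\Psi]\ge t$. In particular, for finite $\Lambda$,*
$$\dim_HR[\Psi]=\inf\Big\{t>0:\sum_w(r_w\Psi(w))^t<\infty\Big\}.$$

*Proof.* Divergence forces $t\le\delta$. Let $0<t'<t$ and $c=\chi(t-t')/t'$. Then
$$(r_w\Psi(w))^t\le K^{t-t'}\big(r_w\Psi(w)e^{-c|w|}\big)^{t'}.$$
Apply Theorem 2(b) to the rate $\Psi(w)e^{-c|w|}$ and the gauge $r^{t'}$, and let $t'\uparrow t$. The upper bound is Lemma 3. ∎

## 6. Proof of Theorem 1

Lemma 3 shows that, for a doubling gauge $g$,
$$\sum_wg(\psi(|w|)q_w)<\infty\quad\Longrightarrow\quad\mathcal H^g(R(f,\psi))=0.\tag{6.1}$$
If $f$ has bounded distortion, then $q_{uv}\asymp q_uq_v$, and
$$\Psi_f(w)=\psi(|w|)\exp\big(-\sup_{[w]}S_{|w|}f\big)$$
is a cyclic rate. It satisfies $R[\Psi_f]\subset R(f,\psi)$ and $r_w\Psi_f(w)\asymp\psi(|w|)q_w$.

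**Part (a).** Let $t^*$ be the stated infimum. We have $P(t)\le P(t')-\chi(t-t')$ for $t>t'$. So $P(t)<tb$ for $t>t^*$, and (6.1) gives the upper bound.

Now let $0<t<t^*$, so that $P(t)>tb$. The function $f_k(\omega)=\sup_{[\omega|_k]}f$ has bounded distortion and satisfies $f\le f_k\le f+\operatorname{var}_kf$. For large $k$, its pressure at $t$ still exceeds $tb$. By Section 2, this remains true on some finite subalphabet $A$.

Hence $\sum(r_w\Psi_{f_k}(w))^t$ diverges over the words in the alphabet $A$. Since $R[\Psi_{f_k}]\subset R(f,\psi)$, Corollary 8 gives $\dim_HR(f,\psi)\ge t$.

**Preparation for (b) and (c).** Suppose $f$ has bounded distortion and $s>0$ satisfies (M). Let $\mu$ be the measure (2.5) for the weights $q_w^s$. By (M), $\int\ell(\omega_1)\,d\mu<\infty$.

Choose finite sets $A_j$ with $\int\ell_{A_j}(\omega_1)\,d\mu\le2^{-j-3}/j$. By the maximal ergodic inequality, the set
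$$\Omega=\{\omega:\ell_{A_j}(\omega|_n)\le n/j\text{ for all }n,j\ge1\}$$
has measure at least $7/8$. If $\int f\,d\mu>0$, use the ergodic theorem to shrink $\Omega$, keeping $\mu(\Omega)\ge3/4$, so that for some $c>0$ and $n_0$,
$$S_nf\ge cn\quad\text{on }\Omega\text{ for all }n\ge n_0.\tag{6.2}$$
The prefixes of elements of $\Omega$ form a tight family $\mathcal T$, and
$$\sum_{w\in\mathcal T\cap\Lambda^n}q_w^s\asymp\sum_{w\in\Lambda^n}q_w^s\asymp e^{nP(s)}.\tag{6.3}$$

When $P(s)=0$, we have $s<\delta$ if and only if $\int f\,d\mu>0$. Indeed, if the integral vanishes, then $q_w=r_w$ for all $w$, so $P_0(s)=0$ and $s\ge\delta$. If it is positive, then (6.2) and (6.3) give $P_0(s)>0$. The same inequality then holds on a finite subalphabet, so $s<\delta$.

Under (6.2), the cyclic rate $\min\{\Psi_f(w),e^{-c|w|}\}$ agrees with $\Psi_f$ on all but finitely many words of $\mathcal T$. So in that case Theorem 2(b) gives, for admissible $g$,
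$$\sum_{w\in\mathcal T}g(\psi(|w|)q_w)=\infty\quad\Longrightarrow\quad\mathcal H^g(R(f,\psi))=\infty.\tag{6.4}$$

**Part (c).** The convergence case follows from (6.1) and (6.3). In the divergence case, $P(s)\ge0$. If $P(s)=0$, apply (6.3) and (6.4). If $P(s)>0$, replace $\psi(n)$ by $\min\{\psi(n),e^{-nP(s)/s}\}$. The series still diverges, and by (6.3), Theorem 2(b) applies directly to $\Psi_f$.

**Part (b).** The function $P$ is the supremum of the continuous pressures of finite subalphabets. It is therefore lower semicontinuous, and $P(s)\le0$. If $P(s)<0$, use (6.1).

Assume $P(s)=0$ and (M). Then $s>0$, because $P(0)\ge\log2$. Since $f>0$, the preparation gives $s<\delta$ and (6.4). Also $\mu[w]\asymp q_w^s$. The integral in the theorem converges exactly when
$$\sum_me^{ms}g(e^{-m})\tag{6.5}$$
does.

We have $q_{uv}\le Ke^{-\chi|v|}q_u$. So for $a>0$ and $h\ge1$, any $\omega$ has $O(1+\log h)$ prefixes $w$ with $a\le q_w\le ha$. Integrating gives
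$$\sum_{w:\ a\le q_w\le ha}q_w^s\le C(1+\log h).\tag{6.6}$$
Thus convergence of (6.5) implies $\sum_wg(q_w)<\infty$, and (6.1) applies.

Suppose (6.5) diverges. For $m\ge1$, consider the shortest prefix $w$ of $\omega$ with $q_w\le e^{-m}$. If $w=vi$ with $i$ a letter, then $e^{-m}<q_v\le Ce^{-m}/q_i$. By (6.6), this prefix ends in $i$ with $\mu$-probability at most $Cq_i^s\log(e/q_i)$.

By (M), there is therefore a finite set $A$, independent of $m$, which contains the last letter with probability at least $3/4$. Intersecting this event with $\Omega$, we find $c'>0$ such that
$$\sum_{w\in\mathcal T:\ c'e^{-m}\le q_w\le e^{-m}}\mu[w]\ge\tfrac12\qquad(m\ge1).$$
Each word occurs in boundedly many of these sums. In the $m$th sum, $g(q_w)\asymp\mu[w]e^{ms}g(e^{-m})$. Hence $\sum_{w\in\mathcal T}g(q_w)=\infty$, and (6.4) completes the proof. ∎

## 7. Sharpness

**Example A: (M) and tightness cannot be omitted.** Put $p_k=2/((k+1)(k+2))$, so that $\sum_{k\ge j}p_k=2/(j+1)$. For each $k\ge1$, take a group of $16^k$ similarities of $[0,1]$ with ratio $(2p_k16^{-k})^2$. Let their images tile an interval $I_k$, whose length is $4p_k^216^{-k}\le16^{-k}$. Place the intervals $I_k$ disjointly in $[0,1]$, and let $f\equiv\log4$.

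A letter $i$ in group $k$ has $q_i^{1/2}=p_k16^{-k}$. So $P(\frac12)=0$, $s(f)=\frac12<\delta$, and $\sum_wq_w^{1/2}=\infty$. Condition (M) only just fails: for every $\varepsilon>0$,
$$\sum_iq_i^{1/2}\big(\log(e/q_i)\big)^{1-\varepsilon}<\infty.$$
Nevertheless $\mathcal H^{1/2}(R(f))=0$.

To see this, first consider the points whose $j$th letter lies in a group $k\ge j$ for infinitely many $j$. They form a null set, because
$$\sum_j\sum_{|v|=j-1}\sum_{k\ge j}|\phi_v(I_k)|^{1/2}\le\sum_j2^{j-1}\sum_{k\ge j}4^{-k}<\infty.$$
For every other point there is $j_0\ge2$ such that, for all $j\ge j_0$, the $j$th letter lies in a group $k<j$. For fixed $j_0$, the words of length $n\ge j_0$ with this property satisfy
$$\sum q_w^{1/2}=\prod_{j=j_0}^n\Big(1-\frac2{j+1}\Big)=O(n^{-2}).$$
Lemma 3, with the rate set to zero on all other words, shows that the corresponding part of $R(f)$ is null.

**Example B: exponential decay cannot be omitted from Theorem 2.** Take two similarities of $[0,1]$ with disjoint images and ratios $9/16$ and $1/9$. Then $\delta>\frac12$. Let $W(w)$ be the number of occurrences in $w$ of the first letter minus that of the second. Put $\Psi(w)=\min\{1,(2/3)^{4W(w)}\}$. This is a cyclic rate, and
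$$r_w^{1/2}=2^{-|w|}(3/2)^{W(w)},\qquad(r_w\Psi(w))^{1/2}=2^{-|w|}(2/3)^{|W(w)|}.$$
The series $\sum_w(r_w\Psi(w))^{1/2}$ diverges, because simple random walk is recurrent.

Fix $m\ge1$. The points whose walk $W(\omega|_n)$ reaches $-m$ are covered by first-passage cylinders $X_v$ with $\sum r_v^{1/2}\le(2/3)^m$. Before reaching $-m$, the walk visits each site at most $2m$ times in expectation. So the series converges over the words whose walk avoids $-m$, and by Lemma 3 the remaining part of $R[\Psi]$ is null.

Thus $R[\Psi]$ has $\frac12$-dimensional Hausdorff content at most $(2/3)^m$ for every $m$. Hence $\mathcal H^{1/2}(R[\Psi])=0$.
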